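\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assume}[thm]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title[Active scalars beyond the logarithmic threshold]
{Dissipative active scalars at and beyond the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Constantin and Wu proved global regularity for active scalars with dissipation $\Lambda^{2\alpha}$ and velocity components $\mathcal R\Lambda^{-1}P(\Lambda)\theta$ when $P(r)=o(r^{2\alpha}/\log r)$. For $0<\alpha<1$ and in every dimension, we replace this condition by $P(r)\lesssim r^{2\alpha}L(r)$, where $L$ is nondecreasing, slowly varying and satisfies $\int^\infty dr/(rL(r))=\infty$. The result holds for all Fourier multipliers of the same size, and in that class the integral condition is also necessary. In one dimension we go past this threshold by using the structure of the nonlinearity: solutions of any size stay smooth for $P(r)=r^{2\alpha}\exp(c(\log r)^{1/3})$. For the supercritical C\'ordoba--C\'ordoba--Fontelos equation, the same estimate gives global regularity for data of scale-invariant size up to $\exp(c/\sqrt{1-2\alpha})$.
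\end{abstract}

\maketitle

\section{Introduction}

We study whether smooth solutions of
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,
\qquad u=m(D)\theta,\qquad \theta(\cdot,0)=\theta_0
\end{equation}
on $\R^d$ exist for all time. Here $\kappa>0$, $0<\alpha<1$, $\Lambda=(-\Delta)^{1/2}$, and $m(D)$ is a vector-valued Fourier multiplier that preserves real functions. The velocities of most interest to us are those of Chae, Constantin and Wu \cite{CCW},
\begin{equation}\label{law}
u_j=\pm\mathcal R_{l(j)}\Lambda^{-1}P(\Lambda)\theta,\qquad 1\le j\le d,
\end{equation}
where $\mathcal R_l$ has symbol $i\xi_l/|\xi|$. Throughout, $P\ge0$ is a nondecreasing radial symbol of Mihlin type, as in \cite[Condition 1.1]{CCW}.

For $d=2$ this family contains the surface quasi-geostrophic (SQG) equation and its generalizations. For $d=1$ the sign in \eqref{law} is immaterial, and $P(r)=r$ gives the equation of C\'ordoba, C\'ordoba and Fontelos \cite{CCF1},
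\begin{equation}\label{CCF}
\partial_t\theta+(\mathcal R\theta)\,\partial_x\theta+\kappa\Lambda^{2\alpha}\theta=0.
\end{equation}

The main theorem of \cite{CCW} requires $P(r)=o(r^{2\alpha}/\log r)$. The critical symbol $P(r)=r^{2\alpha}$ was treated for equations of SQG type in \cite{CV,KNV,CIW,MX1}. The velocity was later allowed to be supercritical by less than a double logarithm \cite{DKV}, and then, for $2\alpha\le1$, by a logarithmic factor \cite{XZ} (see also \cite{Choi}). Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} weakened the dissipation instead. They found an integral condition of Osgood type, which permits the loss of about one logarithm, and proved it sharp for the Burgers equation. Logarithmic results for other equations, including \eqref{CCF}, are in \cite{Do,MX2,LX}. We know of no result for arbitrary data that goes past the Osgood condition.

Equation \eqref{CCF} is globally regular for $2\alpha\ge1$ \cite{CCF1,Dong} and has singular solutions for $2\alpha<1/2$ \cite{LR}. Silvestre and Vicol \cite{SV} conjectured that its nonlinearity has a H\"older regularizing effect, which would give regularity in the remaining range.

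We first determine what can be deduced from the size of $m$ alone. Fix a smooth radial $\chi\ge0$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $\Delta_j$ have symbol $\chi(2^{-j-1}\xi)-\chi(2^{-j}\xi)$, and let $K^\flat$ and $K_j$ be the kernels of $\chi(D)m(D)$ and $\Delta_jm(D)$.

\begin{assume}\label{cond}
The function $L:(0,\infty)\to(0,\infty)$ is $C^1$ and nondecreasing, and $rL'(r)/L(r)\to0$ as $r\to\infty$. The symbol $m$ is locally integrable, and
\begin{equation}\label{ker}
|K_j(x)|\le C\,2^{(d+2\alpha-1)j}L(2^j)\,(1+2^j|x|)^{-d-1},\qquad j\ge0.
\end{equation}
\end{assume}

The velocity \eqref{law} satisfies \eqref{ker} if $P(r)\le Cr^{2\alpha}L(r)$ for $r\ge1$. Indeed, \cite[Condition 1.1]{CCW} and interior elliptic estimates bound the $H^{d+1}$ norm of $m(2^j\cdot)$ on a fixed annulus by $C2^{-j}P(C2^j)$. The same bound for $j<0$ shows that $\nabla K^\flat\in L^1$ if
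\begin{equation}\label{dini}
\int_0^1P(r)\,\frac{dr}r<\infty.
\end{equation}
When $d=1$, \eqref{dini} is just the local integrability of $m$.

\begin{define}\label{adm}
A datum $\theta_0\in C_b^\infty(\R^d)$ is admissible in each of the following cases:
\begin{enumerate}
\item[(a)] $K^\flat\in L^1$;
\item[(b)] $\theta_0\in W^{1,1}$ and $\nabla K^\flat\in L^1$;
\item[(c)] $\theta_0\in W^{1,1}$ and, as in \cite{CCW}, either $u$ is divergence-free or the solution is bounded in $L^1$ during its lifespan.
\end{enumerate}
A solution is called smooth if, on compact time intervals, it is bounded in every $C_b^k$, and also in $W^{1,1}$ in cases (b) and (c).
\end{define}

\begin{thm}\label{main1}
Let $d\ge1$. Assume Condition \ref{cond} and
\begin{equation}\label{osg}
\int_1^\infty\frac{dr}{rL(r)}=\infty.
\end{equation}
Then every admissible datum generates a unique global smooth solution of \eqref{eq}, and all its spatial derivatives are bounded uniformly in time.
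\end{thm}

The choice $L=1$ already covers the symbols in the main theorem of \cite{CCW} for $\alpha<1$. We do not pursue the rougher Besov data considered there. A supercritical example is the following.

\begin{cor}
Let $P(r)=r^{2\alpha}\log(e+r)\log\log(e^2+r)$. For every $d$ and every choice of signs and indices, \eqref{eq}--\eqref{law} has a global smooth solution for all $\theta_0\in C_b^\infty\cap W^{1,1}$.
\end{cor}

Within Condition \ref{cond}, hypothesis \eqref{osg} cannot be weakened for any $d$ or $\alpha$.

\begin{thm}\label{blow}
Let $d\ge1$, and let $L$ be as in Condition \ref{cond} with $\int_1^\infty dr/(rL(r))<\infty$. Then there are a symbol $m$ satisfying Condition \ref{cond} and an admissible datum whose solution blows up in finite time in every H\"older norm.
\end{thm}

Our principal result is that, in one dimension, the equations of \cite{CCW} remain regular far beyond this threshold. Set
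$$
\eta_L(r)=\max_{1\le n\le3}\big|(r\partial_r)^n\log L(r)\big|.
$$

\begin{thm}\label{main2}
Let $d=1$. There is $c_0=c_0(\alpha)>0$ with the following property. Suppose that $P$ satisfies \eqref{dini} and that $P(r)=r^{2\alpha}L(r)$ for large $r$, where $L$ increases to infinity and
\begin{equation}\label{beyond}
\limsup_{r\to\infty}\ \eta_L(r)\,(\log L(r))^2\le c_0.
\end{equation}
Then \eqref{eq}--\eqref{law} has a unique global smooth solution for every $\kappa>0$ and every $\theta_0\in C_b^\infty\cap W^{1,1}$. All its spatial derivatives are bounded uniformly in time.
\end{thm}

For example, \eqref{beyond} holds for
$$
P(r)=r^{2\alpha}\exp\big(a(\log(e+r))^{b}\big)
$$
if $a>0$ and $0<b<1/3$, or if $b=1/3$ and $a>0$ is small. It also holds for $P(r)=r^{2\alpha}(\log(e+r))^N$ with any $N>0$, whereas \eqref{osg} stops at $N=1$. The proof is quantitative and gives the following for pure powers.

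\begin{cor}\label{ccfcor}
There is an absolute constant $c>0$ such that, for $1-c\le2\alpha<1$, equation \eqref{CCF} has a global smooth solution whenever $\theta_0\in C_b^\infty\cap W^{1,1}$ and
$$
\|\theta_0\|_{L^\infty}^{2\alpha}\,\|\theta_0'\|_{L^\infty}^{1-2\alpha}
\le\kappa\exp\Big(\frac{c}{\sqrt{1-2\alpha}}\Big).
$$
\end{cor}

Global regularity in a supercritical range depending on the datum was obtained earlier in \cite{FM,Zh}. The point of Corollary \ref{ccfcor} is the exponentially large threshold.

Two natural questions remain open. We do not prove regularity for all data of \eqref{CCF} at a fixed $2\alpha<1$. Nor do we decide whether \eqref{osg} is necessary for \eqref{law} when $d\ge2$, in particular for SQG: the example in Theorem \ref{blow} has an even symbol, a compressible velocity and a datum that does not decay.

Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{s2} and \ref{s3}. Section \ref{s4} constructs the singular solutions of Theorem \ref{blow}.

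\section{Proof of Theorem \ref{main1}}\label{s2}

We use the breakthrough argument of \cite{KNV} together with a nonlinear lower bound of the kind introduced in \cite{CoVi}. As in \cite{DKSV,Choi}, the small scales of the velocity are absorbed by the dissipation. Note that $\|\theta(t)\|_{L^\infty}$ is nonincreasing, and that in each case of Definition \ref{adm}
$$
\Sigma:=\sup_t\|\nabla K^\flat*\theta(t)\|_{L^\infty}<\infty.
$$

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\sigma=\frac12\min(\alpha,1-\alpha)$. By Lemma \ref{local} below, it is enough to bound $\theta$ in $C^\sigma$. Let $M=\|\theta_0\|_{L^\infty}>0$. Take $\ep>0$ and $r_0\le1$ small, with $r_0\|\nabla\theta_0\|_{L^\infty}\le M$ and $sL'(s)\le\frac\sigma2L(s)$ for $s\ge1/r_0$. Define $\omega$ on $(0,\infty)$ by
\begin{equation}\label{om}
r\omega'(r)=\min\Big(\sigma\omega(r),\frac{\ep\kappa}{L(1/r)}\Big),
\qquad\omega(r_0)=3M.
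\end{equation}
Then $\omega$ is positive and increasing, and $r^{-\sigma}\omega(r)$ is nonincreasing. By \eqref{osg} and the positivity of $\omega$, the minimum in \eqref{om} equals its first entry at some $r_1\le r_0$. Since $r^\sigma L(1/r)$ increases on $(0,r_0]$, it follows that $\omega(r)=\omega(r_1)(r/r_1)^\sigma$ for $r\le r_1$. It therefore suffices to show that
$$
\sup_{x\ne y}\frac{\theta(x,t)-\theta(y,t)}{\omega(|x-y|)}
$$
stays below $1$.

This quantity is continuous in $t$ and initially at most $2/3$. Consider the first time at which it equals $1$. Along a maximizing sequence, $|x-y|$ stays in a compact subset of $(0,r_0]$. In cases (b) and (c) the supremum is attained because $\theta$ vanishes at infinity. In case (a) it is attained after we replace $\theta$ by a locally uniform limit of translates, which is again a solution. Thus $\theta(x)-\theta(y)=\omega(r)$ with $r=|x-y|\le r_0$. Put
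$$
g(z)=\omega(r)-\theta(x+z)+\theta(y+z)\in[0,2\omega(r)],
\qquad \D=\int\frac{g(z)}{|z|^{d+2\alpha}}\,dz.
$$
Differentiating along the particle paths through $x$ and $y$ gives
\begin{equation}\label{touch}
c\kappa\D\le\omega'(r)\,|u(x)-u(y)|.
\end{equation}

If $\phi_R$ is a standard mollifier at scale $R\ge r$, then
$$
|\phi_R*\theta(x)-\phi_R*\theta(y)|\le Cr\,\omega(R)/R\le C(r/R)^{1-\sigma}\omega(r).
$$
Hence $\int\phi_Rg\ge\omega(r)/2$ when $R$ is a large fixed multiple of $r$, and
\begin{equation}\label{lower}
\D\ge c\,r^{-2\alpha}\omega(r).
\end{equation}

We estimate the velocity block by block. For $2^jr>1$ we use $\int K_j=0$ to write $K_j*\theta(x)-K_j*\theta(y)=-\int K_j(-z)g(z)\,dz$. By \eqref{ker},
$$
\sum_{2^jr>1}|K_j(z)|\le
\begin{cases}
C\,rL(1/r)\,|z|^{-d-2\alpha},&|z|\le r,\\
C\,r^{2-2\alpha}L(1/r)\,|z|^{-d-1},&|z|>r.
\end{cases}
$$
These blocks thus contribute at most $CrL(1/r)(\D+r^{-2\alpha}\omega(r))$. For $2^jr\le1$, Bernstein's inequality bounds the contribution of the $j$-th block by
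$$
Cr\,2^{2\alpha j}L(2^j)\,\omega(2^{-j})
\le Cr^{1-2\alpha}L(1/r)\,\omega(r)\,(2^jr)^{2\alpha-\sigma}.
$$
Summing and using \eqref{lower}, we get $|u(x)-u(y)|\le CrL(1/r)\D+\Sigma r$. Now \eqref{om}, \eqref{touch} and \eqref{lower} yield
$$
c\kappa\D\le C\ep\kappa\D+C\Sigma r_0^{2\alpha}\D,
$$
with constants independent of $\ep$ and $r_0$. This is impossible when $\ep$ and $r_0$ are small.
\end{proof}

It remains to supply the local theory, which follows the Littlewood--Paley scheme of \cite{CCW}.

\begin{lemma}\label{local}
Let $0<\sigma<\min(\alpha,1-\alpha)$, and let $m\in L^1_{loc}$ satisfy \eqref{ker} with $2^{\sigma j/2}$ in place of $L(2^j)$. Every admissible datum has a unique maximal smooth solution. If this solution is bounded in $C^\sigma$, then it is global and bounded in every $C^k_b$, uniformly in time.
\end{lemma}

\begin{proof}
Take a Schwartz function $\phi\ge0$ with integral $1$ and spectrum in the unit ball, and let $\phi^j=2^{jd}\phi(2^j\cdot)$. For small $c$, the operator $\Lambda^{2\alpha}-c2^{2\alpha j}(I-\phi^j*)$ has a nonnegative jump kernel, and $\phi^j*\Delta_j=0$. So the maximum principle for $\Delta_j\theta$ holds with damping rate $c\kappa2^{2\alpha j}$ (compare \cite{Li}).

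Suppose that $\|\theta\|_{C^\sigma}+\Sigma\le B$ on $[0,T]$. For $k\ge3$ let $N_k$ be the supremum of $2^{kj}\|\Delta_j\theta(t)\|_{L^\infty}$ over $j\ge0$ and $t\le T$. With $S_j=\chi(2^{-j}D)$ we have
$$
\|\nabla S_ju\|_{L^\infty}\le CB2^{(2\alpha-\sigma/2)j},\qquad
\|\nabla S_j\theta\|_{L^\infty}\le CB2^{(1-\sigma)j},
$$
and $\|\Delta_ju\|_{L^\infty}\le C2^{(2\alpha-1+\sigma/2)j}\|\Delta_j\theta\|_{L^\infty}$ for $j\ge1$. The paraproduct decomposition then gives, for large $j$,
$$
\|(\partial_t+S_ju\cdot\nabla+\kappa\Lambda^{2\alpha})\Delta_j\theta\|_{L^\infty}
\le C_kB\,2^{(2\alpha-\sigma/2-k)j}N_k.
$$
Hence $2^{kj}\|\Delta_j\theta\|_{L^\infty}\le C_k\|\theta_0\|_{C^k}+C_k\kappa^{-1}B2^{-\sigma j/2}N_k$. The last term is at most $N_k/2$ for $j\ge j_0(k,B,\kappa)$, and the remaining blocks are controlled by $\|\theta_0\|_{L^\infty}$. This bounds $N_k$ independently of $T$.

For existence, replace $u$ by $(K^\flat+\sum_{0\le j\le n}K_j)*\theta$. This velocity is smoothing, so the modified equation is solved by iteration. As long as $\|\nabla\theta\|_{L^\infty}$, and in cases (b) and (c) also $\|\theta\|_{W^{1,1}}$, has grown by at most $1$, the bound on $N_3$ controls $\|u\|_{C^1}$. By Gronwall's inequality this lasts for a time independent of $n$, and we let $n\to\infty$ by compactness. The same bounds give the continuation statement.

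For uniqueness, let $\vartheta$ be the difference of two solutions. Let $X$ be the supremum over $[0,t]$ of $\|\vartheta\|_{C^\alpha}+\|\vartheta\|_{L^1}$, with the $L^1$ norm omitted in case (a). Since $2\alpha-1+\sigma/2<\alpha$, we have $\|m(D)\vartheta\|_{L^\infty}\le CX$. So the $L^\infty$ and $L^1$ norms of $\vartheta$ are at most $CtX$, and the standard commutator estimate gives $\|\Delta_j\vartheta\|_{L^\infty}\le C\min(t,2^{-2\alpha j})X$. Thus $X\le C\sqrt t\,X$, and $X=0$ for small $t$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s3}

In this section $d=1$ and $u=\mathcal R\Lambda^{-1}P(\Lambda)\theta$, so that $u_x=-P(\Lambda)\theta$. We write $P_L=\Lambda^{2\alpha}L(\Lambda)$, and $[\,\cdot\,]_\delta$ denotes the H\"older seminorm. Theorem \ref{main2} rests on the following estimate, in which the H\"older exponent deteriorates only logarithmically with the size of the solution.

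\begin{prop}\label{key}
There is $c_1>0$, uniform for $\alpha$ in compact subsets of $(0,1)$, with the following property. Let $S\ge1$ and $\delta=c_1S^{-2}$. Let $L>0$ be nondecreasing, with $\eta_L\le\delta$ on $(0,\infty)$. Let $\theta$ be a smooth solution of $\theta_t+u\theta_x+\kappa\Lambda^{2\alpha}\theta=0$ vanishing at spatial infinity, where $u$ is smooth and $\|u_x+P_L\theta\|_{L^\infty}\le\Sigma$. Suppose that $M\ge\|\theta_0\|_{L^\infty}$ and $R_0>0$ satisfy
\begin{equation}\label{hyp}
R_0\|\theta_0'\|_{L^\infty}\le M,\qquad
\Sigma R_0^{2\alpha}\le c_1\kappa,\qquad
ML(1/R_0)\le\kappa e^S.
\end{equation}
Then $[\theta(t)]_\delta\le8MR_0^{-\delta}$ during the whole lifespan.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{ccfcor}]
Take $r_0$ large and set $L_0=L(r_0)$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(0,1]$ and $\zeta=1$ on $[2,\infty)$. Define
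$$
\log\tilde L(r)=\log L_0+\zeta(r/r_0)\log(L(r)/L_0).
$$
Then $\tilde L$ is nondecreasing, and $\eta_{\tilde L}\le Cc_0(\log L_0)^{-2}$ everywhere, with $C$ absolute. The symbol of $P(\Lambda)-P_{\tilde L}$ is supported in $|\xi|\le2r_0$. Summing its dyadic pieces and using \eqref{dini}, we see that its kernel has $L^1$ norm at most $C_Pr_0^{2\alpha}L_0$. Choose
$$
M=\|\theta_0\|_{L^\infty},\quad \Sigma=C_PMr_0^{2\alpha}L_0,\quad
R_0=r_0^{-1}L_0^{-1/\alpha},\quad S=3\log L_0.
$$
If $c_0$ is small in terms of $c_1$, then $\eta_{\tilde L}\le\delta$. Moreover $\Sigma R_0^{2\alpha}=C_PM/L_0$ and $\tilde L(1/R_0)\le L_0^2$. So \eqref{hyp} holds for $\tilde L$ once $r_0$ is large. Proposition \ref{key} and Lemma \ref{local} now prove the theorem.

For the corollary take $L(r)=r^{1-2\alpha}$, $\Sigma=0$, $M=\|\theta_0\|_{L^\infty}$ and $R_0=M/\|\theta_0'\|_{L^\infty}$. Choose $S$ so that $\delta=2(1-2\alpha)$, and apply Lemma \ref{local} with $\sigma=\delta$.
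\end{proof}

To prove the proposition we add to $\theta(x)-\theta(y)$ small averages of the increments of $\theta$ around $x$ and $y$. At a breakthrough, $x$ is almost a maximum and $y$ is almost a minimum. Near such points the nonlinearity decreases these averages, by a version of the weighted inequalities that C\'ordoba, C\'ordoba and Fontelos used to prove blow-up \cite{CCF1,CCF2}. That inequality and a kernel formula are proved at the end of the section, in Lemmas \ref{kernel} and \ref{ineq}.

\begin{proof}[Proof of Proposition \ref{key}]
We will fix a small $\ep$ first and $c_1$ afterwards. Put $\nu=\delta/\ep^2$, so that $\nu\le\nu S^2=c_1/\ep^2$ is as small as we wish in terms of $\ep$. The constants $c$ and $C$ depend only on $\alpha$, locally uniformly.

\medskip
\emph{Step 1. The breakthrough.} Let
$$
w(z)=\frac{\sech(\nu\log|z|)}{|z|},\qquad
p_R(z)=\frac{\nu}{2\pi R}\,w\Big(\frac zR\Big),\qquad
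\mathcal L_Rf=p_R*f-f,
$$
and write $p=p_1$. Each $p_R$ is a probability density, and
\begin{equation}\label{pR}
\int p_R(z)|z|^\delta dz\le2R^\delta,\qquad
R\,\partial_Rp_R=\nu\tanh\big(\nu\log(|z|/R)\big)\,p_R.
\end{equation}
Define
\begin{gather*}
W(x,y,R)=\theta(x)-\theta(y)+\ep^2\mathcal L_R\theta(x)+\ep\,\mathcal L_R\theta(y),\\
N(t)=\sup\{R^{-\delta}W(x,y,R):\ R>0,\ |x-y|\le R\}.
\end{gather*}
Then $N$ is continuous and $|N-[\theta]_\delta|\le4\ep[\theta]_\delta$. In particular $N(0)\le3MR_0^{-\delta}$. It suffices to show that $N$ never reaches $N_*=4MR_0^{-\delta}$.

Suppose it does, and consider the first such time. We have $W\le3M$, and $W=O(R^{\nu/2})$ as $R\to0$. Since $\theta$ vanishes at infinity, the supremum is attained at some $(x,y,R)$ with $R\le R_0$.

Rescale lengths by $R$, the scalar by $N_*R^\delta$, and time by $R^{2\alpha-\delta}/(N_*L(1/R))$. This replaces $L$ by $L(\cdot/R)/L(1/R)$ and $\kappa$ by $\kappa/(N_*R^\delta L(1/R))$. Because $R^\delta L(1/R)$ is nondecreasing, \eqref{hyp} lets us assume
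\begin{equation}\label{norm}
R=N_*=L(1)=1,\qquad \kappa\ge e^{-S}/4,\qquad \Sigma\le c_1\kappa.
\end{equation}
At this time,
\begin{equation}\label{osc}
[\theta]_\delta\le1+C\ep,\qquad\theta(x)-\theta(y)\ge1-C\ep.
\end{equation}
Set
\begin{gather*}
f_1(z)=\theta(x)-\theta(x+z),\qquad f_2(z)=\theta(y+z)-\theta(y),\\
g(z)=1-W(x+z,y+z,1)\ge0,\qquad \D=\int g(z)|z|^{-1-2\alpha}dz.
\end{gather*}
The proof of \eqref{lower} shows that $\D\ge c$.

Move $x$ and $y$ with the flow. If $|x-y|=1$, let $R$ be their distance; otherwise keep $R=1$. Along this path, the time derivative of $W-R^\delta$ is nonnegative at the breakthrough. The dissipation contributes $-c\kappa\D$ to this derivative. The transport contributes nothing to $\theta(x)$ and $\theta(y)$, while its contribution to $p*\theta(y)$ is
$$
-\int p(z)\big(u(y+z)-u(y)\big)f_2'(z)\,dz=-\frac\nu{2\pi}Q(f_2)+O(\Sigma).
$$
Here we integrated by parts, used $|zw'|\le2w$, and set
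\begin{equation}\label{Q}
Q(f)=\int f(z)\Big(w(z)P_Lf(z)+w'(z)\int_0^zP_Lf\Big)dz.
\end{equation}
Since $Q$ is quadratic, the same formula holds at $x$ with $f_1$. We obtain
\begin{equation}\label{master}
c\kappa\D+\frac\nu{2\pi}\big(\ep^2Q(f_1)+\ep\,Q(f_2)\big)\le C\Sigma+\lambda U,
\end{equation}
where
$$
\lambda=\delta-\partial_RW(x,y,1),\qquad U=\Big|\int_y^xP_L\theta\Big|.
$$
We used that $\lambda\ge0$, because $R$ may be increased in the supremum, and that $\lambda\le1$ by \eqref{pR}.

\medskip
\emph{Step 2. The right side of \eqref{master}.} Define
$$
\Theta(z)=|z|^\alpha\big(L(1/|z|)\sech(\nu\log|z|)\big)^{-1/2}.
$$
Then
\begin{equation}\label{Th}
\Theta(1)=1,\qquad|z\Theta'/\Theta-\alpha|\le\nu,\qquad
|z|^\delta\,\Theta(z)^{-2}\le2|z|^{-2\alpha}.
\end{equation}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R,dz/|z|)$. Write $F^\tau(z)=F(e^\tau z)$ and
$$
\E(F)=\int_0^1\|F^\tau-F\|^2\,\tau^{-1-\alpha}\,d\tau.
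$$
The function $\tau\mapsto\|F^\tau-F\|$ is subadditive, so
\begin{equation}\label{shift}
\|F^n-F\|\le2n\,\E(F)^{1/2},\qquad n=1,2,\dots.
\end{equation}
Put
$$
F_i=f_i/\Theta,\quad\E_i=\E(F_i),\quad\E=\E_1+\E_2,\quad
Y^2=1+\E+\|F_1\|^2+\|F_2\|^2.
$$
These quantities are finite because the $f_i$ are bounded, Lipschitz and vanish at $0$.

Let $A_j=\{e^j<|z|<e^{j+1}\}$. For $|z|\ge1$ we have $|F_i(z)|\le2|z|^{-\alpha/2}$. Comparing $A_j$ with $A_{\max(j,k)}$ by means of \eqref{shift}, we get for all integers $j$ and $k\ge1$
\begin{equation}\label{ann}
e^{-j}\int_{A_j}|f_i|\le Ce^{\alpha j+\nu|j|}\Big(e^{-\alpha k/2}+(k+|j|)\,\E_i^{1/2}\Big).
\end{equation}
Since $f_1(z-x)+f_2(z-y)=\theta(x)-\theta(y)\ge1/2$, we have $\int_{-2}^2(|f_1|+|f_2|)\ge1$. So \eqref{ann} with a large fixed $k$ gives
\begin{equation}\label{Ec}
\E\ge c.
\end{equation}

To bound $U$, use \eqref{prim} below and split the odd kernel $\Gamma$ at $|z|=r<1$. By \eqref{ann} and \eqref{Ec}, the inner part contributes at most
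$$
C\int_{|z|<r}|z|^{-2\alpha-\delta}(|f_1|+|f_2|)\,dz\le Cr^{(1-\alpha)/2}\E^{1/2}.
$$
The difference of the two translates of the outer part has integral zero, so we may subtract $\theta(y)$ from $\theta$. Its contribution is then at most
$$
C_r\int(1+|z|)^{-1-2\alpha}|f_2|\,dz\le C_r\big(e^{-\alpha k/2}+k\,\E_2^{1/2}\big).
$$
Choosing first $r$ and then $k$, we find for every $\beta>0$
\begin{equation}\label{U}
U\le\beta\,\E^{1/2}+C_\beta\,\E_2^{1/2}.
\end{equation}

Next, \eqref{pR} gives
$$
\lambda\le\delta+C\ep^2\nu+\ep\nu\int_{|z|<1}p\,|f_2|+\ep\nu\int_{|z|>1}p\,f_2^-.
$$
The first integral is at most $C\nu\E^{1/2}$, by $p\le\nu/|z|$ and \eqref{ann}. By \eqref{osc},
$$
f_2(z)\ge1-C\ep-(1+C\ep)(1+|z|)^\delta,
$$
so the second integral is at most $C(\ep+\delta/\nu)\le C\ep$. If $\nu\le\ep^2$, we conclude that $\lambda\le C\ep^2\nu\E^{1/2}$. Together with \eqref{U}, this yields
\begin{equation}\label{lU}
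\lambda U\le\ep^2\nu\,(C\beta\,\E+C_\beta\,\E_2).
\end{equation}

\medskip
\emph{Step 3. The functions $f_i$ are almost nonnegative.} We have $g=g_1+g_2$, where
$$
g_1(z)=1-W(x+z,y,1),\qquad g_2(z)=1-W(x,y+z,1).
$$
The triples $(x+z,y,1+|z|)$ and $(x,y+z,1+|z|)$ compete in the supremum defining $N$, and $|R\partial_RW|\le C\nu R^\delta$. Therefore
$$
g_i\ge-C\nu b,\qquad b(z)=(1+|z|)^\delta\log(1+|z|),\qquad\|b/\Theta\|\le C.
$$
If $f(0)=0$, then $\mathcal L_1f(z)-\mathcal L_1f(0)=-h(z)f(z)+Tf(z)$, where $h(z)=\int_{|v|\ge|z|/2}p(v)\,dv\in[0,1]$ and
\begin{align*}
Tf(z)={}&\int_{|v-z|<|z|/2}p(z-v)\big(f(v)-f(z)\big)dv\\
&+\int\big(p(z-v)1_{|v-z|\ge|z|/2}-p(v)\big)f(v)\,dv.
\end{align*}
Let $F=f/\Theta$. In the first integral, $p(z-v)\le\nu/|z-v|$ and
$$
\frac{|f(v)-f(z)|}{\Theta(z)}\le C|F(v)-F(z)|+C|F(z)|\frac{|v-z|}{|z|}.
$$
The kernel of the second integral is bounded by $C\nu\min(|v|^{-1},|z|v^{-2})$. Minkowski's inequality in the variable $v/z$ and \eqref{Th} now give
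$$
\|Tf/\Theta\|\le C\nu\Big(\|F\|+\int_0^1\|F^\tau-F\|\frac{d\tau}\tau\Big)
\le C\nu\big(\|F\|+\E(F)^{1/2}\big).
$$
Hence $Z=|Tf_1|+|Tf_2|+\nu b$ satisfies $\|Z/\Theta\|\le C\nu Y$. From
$$
g_1=(1-\ep^2h)f_1+\ep^2Tf_1,\qquad g_2=(1+\ep h)f_2-\ep\,Tf_2
$$
and $-C\nu b\le g_i\le g+C\nu b$, we get $-CZ\le f_i\le2g+CZ$. So the nonnegative functions $G_i=\min(f_i^+,2g)/\Theta$ satisfy
\begin{equation}\label{neg}
\|F_i^-\|\le\|F_i-G_i\|\le C\nu Y.
\end{equation}
Lemma \ref{ineq} then implies
\begin{equation}\label{Qlow}
Q(f_i)\ge c\,\E_i-C\nu Y^2.
\end{equation}

\medskip
\emph{Step 4. Control of $Y$ and conclusion.} Dilations preserve $\|\cdot\|$, so for every positive integer $n$
$$
\|G_i\|^2=\tfrac12\|G_i^n-G_i\|^2+\langle G_i,G_i^n\rangle.
$$
By \eqref{shift} and \eqref{neg}, the first term is at most $Cn^2\E+C\nu^2Y^2$. In the second term we use $G_i\le2g/\Theta$ for the first factor and $G_i\le2|z|^\delta/\Theta$ for the dilated one. By \eqref{Th},
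$$
\langle G_i,G_i^n\rangle\le Ce^{(\delta+\nu-\alpha)n}\D\le Ce^{-\alpha n/2}\D.
$$
Take $n=\lceil2S/\alpha\rceil$. Then \eqref{norm}, \eqref{Ec} and \eqref{neg} give
\begin{equation}\label{poin}
Y^2\le C(S^2\E+\kappa\D).
\end{equation}

We insert \eqref{lU}, \eqref{Qlow} and \eqref{poin} into \eqref{master}, and use $\Sigma\le Cc_1\kappa\D$. The result is
$$
c\kappa\D+c\nu(\ep^2\E_1+\ep\,\E_2)
\le C(c_1+\nu^2)\kappa\D+C\nu^2S^2\E+\ep^2\nu(C\beta\E+C_\beta\E_2).
$$
Choose $\beta$ small, then $\ep$ so that $\ep C_\beta$ is small, and finally $c_1$ so that $\nu S^2=c_1/\ep^2$ is a small multiple of $\ep^2$. The right side is then at most half of the left side, which is positive. This contradiction proves the proposition.
\end{proof}

Two lemmas were used above. In both, $L$, $w$ and $\Theta$ are as in the preceding proof, with $\delta\le\nu/2$ and $\nu$ small.

\begin{lemma}\label{kernel}
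For $f\in C_b^\infty(\R)$ we have $P_Lf(x)=\pv\int(f(x)-f(y))J(x-y)\,dy$, where $J$ is even and
\begin{equation}\label{J}
J(z)=c_\alpha|z|^{-1-2\alpha}L(1/|z|)\,(1+O(\delta))
\end{equation}
with $c_\alpha>0$. Consequently, with $\Gamma(z)=\sgn(z)\int_{|z|}^\infty J$,
\begin{equation}\label{prim}
\int_y^xP_Lf=\pv\int\big(\Gamma(x-z)-\Gamma(y-z)\big)f(z)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Let $-J$ be the kernel of $P_L$ away from the origin. By scaling, it suffices to prove \eqref{J} at $z=1$ when $L(1)=1$. For $|\xi|\sim2^j$ and $0\le n\le3$, the $n$-th derivative of $|\xi|^{2\alpha}(L(|\xi|)-1)$ is bounded by $C\delta(1+|j|)2^{\delta|j|}2^{(2\alpha-n)j}$. So the $j$-th dyadic piece of this symbol contributes at most
$$
C\delta(1+|j|)2^{\delta|j|}\,2^{(1+2\alpha)j}\min(1,2^{-3j})
$$
to the kernel at $z=1$. The sum over $j\in\mathbb Z$ is $O(\delta)$, which proves \eqref{J}.

The symbols of $P_L$ and of the integral operator differ by a polynomial. This polynomial is even, vanishes at $0$ and is $o(\xi^2)$ at infinity, so it is zero. Formula \eqref{prim} follows from $\Gamma'=-J$.
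\end{proof}

\begin{lemma}\label{ineq}
Let $f\in C_b^\infty(\R)$, $f(0)=0$ and $F=f/\Theta$. Then the form \eqref{Q} satisfies
$$
Q(f)\ge c\,\E(F)-C\nu\|F\|^2-C\|F\|\,\|F^-\|.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{kernel},
$$
Q(f)=\pv\iint\big(w(x)J(x-y)f(x)^2-k_0(x,y)f(x)f(y)\big)\,dy\,dx,
$$
where the principal value is taken at $x=y$ and
$$
k_0(x,y)=w(x)J(x-y)-w'(x)\big(\Gamma(x-y)+\Gamma(y)\big).
$$
We will use the bounds
\begin{equation}\label{mono}
\Big|\frac{xw'(x)}{w(x)}+1\Big|\le\nu,\qquad
J(s')\le(1+C\nu)J(s)\quad\text{for }0<s\le s'.
\end{equation}
Let $\Omega(x,y)=\min(x/y,y/x)^{\frac12\min(\alpha,1-\alpha)}$. By Young's inequality, $\Omega$ is the kernel of a bounded operator on $L^2((0,\infty),dx/x)$.

Consider first two points on opposite sides of the origin. For $x,y>0$,
$$
-k_0(x,-y)=|w'(x)|\int_y^{x+y}J-w(x)J(x+y).
$$
By \eqref{mono}, this lies between $-C\nu q$ and $2q$, where $q=x^{-1}w(x)\int_y^{x+y}J$. By \eqref{J} and \eqref{Th}, $xy\,q\,\Theta(x)\Theta(y)\le C\Omega(x,y)$. So these terms and their mirror images contribute at least $-C\nu\|F\|^2-C\|F\|\|F^-\|$.

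The remaining terms split into a part with $x>0$ and its mirror image. Let $k(x,y)=\frac12(k_0(x,y)+k_0(y,x))$. Substituting $f=\Theta F$, we write the part with $x>0$ as
\begin{equation}\label{gs}
\iint_{0<y<x}k(x,y)\Theta(x)\Theta(y)\big(F(x)-F(y)\big)^2dy\,dx
+\int_0^\infty V F^2\,\frac{dx}x,
\end{equation}
where
$$
V(x)=x\Theta(x)\ \pv\int_\R\big(w(x)\Theta(x)J(x-y)-1_{y>0}\,k(x,y)\Theta(y)\big)dy.
$$
For $0<y<x$, \eqref{mono} gives
\begin{align*}
2k(x,y)&=(w(x)+w(y))J(x-y)-|w'(y)|\int_{x-y}^xJ\\
&\qquad+|w'(x)|\big(\Gamma(x-y)+\Gamma(y)\big)\\
&\ge\big(w(x)-C\nu w(y)\big)J(x-y).
\end{align*}
Thus $xy\,k(x,y)\Theta(x)\Theta(y)$ is at least $c(\log(x/y))^{-1-2\alpha}$ if $x\le ey$, and at least $-C\nu\Omega(x,y)$ otherwise. The double integrals from the two half-lines therefore contribute at least $c\,\E(F)-C\nu\|F\|^2$.

It remains to show that $|V|\le C\nu$. Consider first the homogeneous case $w=|x|^{-1}$, $\Theta=|x|^\alpha$, $J=c_\alpha|x|^{-1-2\alpha}$, in which $V$ is constant. The kernel $k_0$ is homogeneous of degree $-2-2\alpha$, so the substitution $y\mapsto1/y$ shows that
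$$
\pv\int_0^\infty\big(k_0(1,y)-k_0(y,1)\big)y^\alpha dy=0.
$$
The substitution does not affect the principal value, since the integrand is $O(|1-y|^{-2\alpha})$ near $y=1$. We may therefore replace $k$ by $k_0$ in $V(1)$, and obtain
$$
V(1)=(\Lambda^{2\alpha}x_+^\alpha)(1)-v(1),\qquad
v(x)=\pv\int_0^\infty\big(\Gamma(x-y)+\Gamma(y)\big)y^\alpha dy.
$$
It is classical that $\Lambda^{2\alpha}x_+^\alpha=0$ for $x>0$ (see \cite{BV}). On $(0,\infty)$ the function $v$ is homogeneous of degree $1-\alpha>0$ and has derivative $\Lambda^{2\alpha}x_+^\alpha$, so it vanishes too. Hence $V=0$ in this case.

In general, substitute $y=xt$. Since $x^{1-2\alpha}w(x)\Theta(x)^2L(1/x)=1$, the number $V(x)$ is given by the formula for $V(1)$ with $w$, $\Theta$, $J$ replaced by
$$
\frac{w(xt)}{w(x)},\qquad\frac{\Theta(xt)}{\Theta(x)},\qquad
\frac{x^{1+2\alpha}J(xt)}{L(1/x)}.
$$
These three functions of $t$, and the first two derivatives of the first two, differ from their homogeneous counterparts by a relative error of at most $C\nu(1+|\log|t||)e^{\nu|\log|t||}$.

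The terms of the homogeneous integrand have the following sizes. Near $t=0$ they are $O(|t|^{\alpha-1})$, and at infinity they are $O(|t|^{-1-\alpha}+|t|^{\alpha-2})$; here each difference of two values of $\Gamma$ is written as an integral of $J$. Near $t=1$ they are $O(1+|1-t|^{1-2\alpha})$, once we combine the two terms containing $\Gamma(1-t)$ and pair $t$ with $2-t$; this uses two derivatives of $w$ and $\Theta$ and only the evenness of $J$. Each of these bounds is integrable with a power to spare, so the relative errors change the integral by $O(\nu)$. Thus $|V|\le C\nu$.
\end{proof}

The vanishing of $V$ in the homogeneous case reflects the fact that the one-sided cusp $x_+^\alpha$ is stationary for the nonlinearity, in a moving frame. This is why $Q$ controls $\E(F)$ but not $\|F\|^2$, and why we need \eqref{poin}. The factor $S^2$ in \eqref{poin} is what keeps the argument from reaching a fixed supercritical power for all data.

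\section{Blow-up when the Osgood condition fails}\label{s4}

Our example is a nonlocal Burgers equation. Its closest predecessors are the sharp result of \cite{DKSV} for the Burgers equation with weakened dissipation, and the result of Dong and Li \cite{DL} for velocities given by a negative power of $\Lambda$. The proof runs a breakthrough argument in the opposite direction.

\begin{proof}[Proof of Theorem \ref{blow}]
Make $L$ constant on $(0,1]$ and mollify it in $\log r$. On $[1,\infty)$ this changes $L$ by a bounded factor, so we may assume $|r^nL^{(n)}|\le C_nL$ for all $n$. On $\R$ define
$$
\Phi(z)=\sgn(z)|z|^{1-2\alpha}L(1/|z|)\chi(z),\qquad
m_1(s)=-s\int\Phi(z)\sin(sz)\,dz.
$$
The function $m_1$ is even and entire. A dyadic decomposition of $\Phi$ gives $|m_1^{(n)}(s)|\le C_ns^{2\alpha-1-n}L(s)$ for $s\ge1$. So $m(\xi)=m_1(|\xi|)e_1$ satisfies Condition \ref{cond} and case (a) of Definition \ref{adm}.

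Take a smooth datum that depends only on $x=x_1$, is odd and nondecreasing, and equals $\pm1/2$ for large $\pm x$. By uniqueness the solution is an odd function of $x$ alone. Its derivative $\rho=\theta_x$ solves
$$
\rho_t+(u\rho)_x+\kappa\Lambda^{2\alpha}\rho=0,\qquad u=-\Phi*\rho.
$$
By the maximum principle, $\rho\ge0$ and $\int\rho\le1$.

Choose a smooth odd $\psi$ with $\psi(x)=x$ on $[0,1]$, $\psi>0$ on $(0,2)$, $\psi=0$ on $[2,\infty)$ and $\int_0^\infty\psi=1$. Let $\varphi(x)=\int_{|x|}^\infty\psi$. For a large constant $A$ put
$$
\omega(R)=A\int_0^R\frac{dr}{rL(1/r)},\qquad
I(R,t)=\int\varphi(x/R)\rho(x,t)\,dx,
$$
and $B(t)=\sup_{R>0}\big(I(R,t)-\omega(R)\big)\le1$. The function $\omega$ is finite by hypothesis. We take the datum so steep that $B(0)>1/2$.

Suppose that $B(t)>1/2$. Then the supremum is attained at some $R\in(0,R_0)$, where $\omega(R_0)=1$. Set $h=A/L(1/R)$. As $A\to\infty$ we have $R_0\to0$ and, since $L$ is slowly varying,
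$$
h\le\frac A{L(1/R_0)}=\Big(\int_0^{R_0}\frac{L(1/R_0)}{L(1/r)}\frac{dr}r\Big)^{-1}\longrightarrow0.
$$
Let $d\mu=R\rho(Rx,t)\,dx$. The derivative of $I-\omega$ in $R$ vanishes at the maximum. We can also compare $R$ with $TR$ for a fixed $T\ge2$, using $\varphi(x/T)-\varphi(x)\ge c_Tx^21_{|x|\le T}$. These two facts give
\begin{equation}\label{mu}
\int x\psi(x)\,d\mu=h,\qquad\int_{|x|\le T}x^2d\mu\le C_Th.
\end{equation}
In particular $\mu([-\frac12,\frac12])\ge\frac12-Ch\ge\frac14$.

Put $\Phi_R(z)=R^{2\alpha-1}\Phi(Rz)/L(1/R)$. Since $\mu$ is even, the equation for $\rho$ gives
\begin{equation}\label{dI}
R^{2\alpha}\partial_tI\ge L(1/R)\iint_{x,y>0}H(x,y)\,d\mu\,d\mu-C\kappa,
\end{equation}
with the symmetric kernel
$$
H(x,y)=(\psi(y)+\psi(x))\Phi_R(y+x)+(\psi(y)-\psi(x))\Phi_R(y-x).
$$
For small $R$ we have $\Phi_R\ge0$ on $(0,\infty)$, $cz\le\Phi_R(z)\le C/z$ on $(0,4]$, and $|\Phi_R'(z)|\le Cz^{-2\alpha}$ on $[\frac12,\infty)$. We claim that, for $0<x<y$,
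\begin{equation}\label{H}
H(x,y)\ge c\,y\psi(y)\,1_{x\le1/2}-Cx^2y^{-2\alpha}\,1_{x<2,\ y>1}.
\end{equation}
If $y\le1$, then $H\ge(x+y)\Phi_R(x+y)\ge cy^2$. If $x\ge2$, then $H=0$. If $\frac12<x<2$ and $1<y\le4$, then $H\ge-C$ because $\psi$ is Lipschitz. In the remaining cases $y>1$ and $y\ge2x$, and \eqref{H} follows from
$$
H\ge\psi(y)\Phi_R(y+x)-\psi(x)\,|\Phi_R(y+x)-\Phi_R(y-x)|.
$$

Note that $y\psi(y)\ge x\psi(x)$ for $x<y\le\frac12$. So \eqref{H}, the symmetry of $H$ and \eqref{mu} imply
$$
\iint_{x,y>0}H\,d\mu\,d\mu\ge ch-Ch\,(C_Th+T^{-2\alpha})\ge\frac c2h,
$$
provided that first $T$ and then $A$ are large. By \eqref{dI},
$$
\partial_tI(R,t)\ge R^{-2\alpha}\Big(\frac{cA}2-C\kappa\Big)\ge1
$$
for large $A$. The function $B$ is continuous, and we have shown that its lower right derivative is at least $1$ whenever $B>1/2$. Since $B\le1$, the lifespan is at most $1/2$. By Lemma \ref{local}, every H\"older norm of $\theta$ is unbounded on it.
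\end{proof}

\end{document}
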